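\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\KL}{KL}
\def\E{\mathbb{E}}
\def\one{\mathbf{1}}
\title{Joint updating of learners: optimal tracking\\ at constant cost per observation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider sequential prediction when the best parameter changes at unknown times. The known methods with optimal regret have a cost per round that grows with the horizon $T$. We show that this growth can be removed. Learners with a long memory are updated jointly, through a few shared statistics, and are treated separately only at rare times.
For convex Lipschitz losses in dimension $d$, we obtain regret $O\big(\sqrt{|I|(\ln(eT/|I|)+P_I)}\big)$ on every interval $I$, against every comparator sequence of path length $P_I$. Each round uses one gradient, one projection and $O(d)$ operations, as in plain gradient descent.
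For the logarithmic loss on a finite alphabet, we obtain a sequential code that attains Merhav's bound for piecewise stationary sources, up to a factor $1+\varepsilon$, on every individual sequence. Its amortized number of operations per symbol does not depend on $T$.

\medskip\noindent
{\bf Key words:} adaptive regret, context trees, dynamic regret, linear time, piecewise stationary sources, universal coding.
\end{abstract}

\section{Introduction}

A forecaster in a changing environment does not know how much of the past is still relevant. The usual remedy is to run many learners with different memory lengths and to combine them. This gives optimal regret, but every learner has to be updated at every round. We ask whether optimal regret is possible at a cost per round that does not grow with the horizon $T$. The question has been raised in two settings.

The first is online convex optimization. Regret on all intervals was introduced in \cite{HS} and strengthened in \cite{DGS}. The order $\sqrt{|I|\ln T}$ on every interval $I$ was reached in \cite{JOWW}. The minimax regret $\sqrt{T(1+P)}$ against comparators of path length $P$ was reached in \cite{ZLZ}, and the two goals were combined in \cite{ZLY,Cut}. These methods maintain at least of order $\ln T$ learners. They can share one projection \cite{ZXZZ}, but a round still costs of order $d\ln T$. Lu and Hazan \cite{LH} describe this overhead as the main open problem of the area. They use $O(\varepsilon^{-1}\ln\ln T)$ learners, with regret $|I|^{(1+\varepsilon)/2}$ up to logarithms. They show that their technique cannot go further, and ask whether another one can. Jacobsen and Cutkosky \cite{JC} obtain amortized cost $O(d)$ by updating only once every $\ln T$ rounds or so, at the price of further logarithmic factors in the regret.

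The second setting is the coding of piecewise stationary memoryless sources. For $k$ letters and a fixed number $C$ of changes, Merhav \cite{Mer} proved that the worst-case redundancy of any code is at least
\begin{equation}\label{merhav}
(1-o(1))\Big(\frac{k-1}{2}(C+1)+C\Big)\ln T .
\end{equation}
Building on Willems \cite{Wil}, Shamir and Merhav \cite{SM} approached this constant with $O(t)$ operations at time $t$. Their cheaper schemes have redundancy of a larger order, and the scheme of \cite{SC} is optimal for a restricted class of sources. With $O(\ln T)$ operations per symbol, the methods of \cite{WK,HS,GLL,VWBG} guarantee $O((C+1)\ln^2T)$. Gy\"orgy, Linder and Lugosi \cite{GLL} reach the right order with $O(T^\delta\ln T)$ operations per symbol, for any $\delta>0$; see \cite{GG} for intermediate trade-offs. They remark that they do not know how to eliminate the growth of the cost.

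We answer the question positively in both settings. One test in our code is related to the joint estimator of Galves, Garivier and Gassiat \cite{GGG} for two context tree sources. At each node of a tree, they compare a joint fit of the two samples with separate fits, using a logarithmic penalty. What the samples share is then estimated only once. We apply a similar comparison to the nested blocks of a single sample. On a shortest interval where a code could fail, all blocks share one distribution up to a logarithmic penalty. We may therefore discard every long-memory candidate that fails a sharing test. The survivors are so close to each other that one predictor, built from their second moments, can replace them for many rounds. For convex losses no test is needed, because slow learners move so little that they always admit such a joint description.

Simply freezing the slow learners between updates would lose the optimal rate. The joint predictor avoids this loss because it keeps learning at every round. A small reduction of the learning rate pays for the error of the second-order approximation.

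Several ingredients come from earlier work. The weighting of learning rates follows \cite{EK}, the injection of fresh weight follows \cite{HW,Wil}, and the removal of constraints is from \cite{CO,Cut}. Summarizing many slowly varying terms by a few moments is the principle of the fast multipole method \cite{GR}. In change-point detection, candidates are pruned by likelihood comparisons in \cite{KFE} and merged in \cite{YFG}.

Section~\ref{sec:not} fixes the notation and Section~\ref{sec:res} states the results. The two algorithms are described in Section~\ref{sec:alg}, where their cost is established. Section~\ref{sec:disc} discusses the scope of the results. The regret bounds are proved in Appendices~\ref{app:1} and~\ref{app:2}; the second proof relies on two lemmas from Appendix~\ref{app:tech}.

\section{Notation}\label{sec:not}

The horizon $T$ is known. Intervals are sets of consecutive integers in $[1,T]$, and $\|\cdot\|$ is the Euclidean norm. Arithmetic operations on reals, comparisons, $\exp$, $\ln$, rounding and the usual operations on indices have unit cost.

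In the convex setting, $K\subset\mathbb R^d$ is closed and convex, contains $0$, and has diameter at most $1$. At round $t$ the forecaster chooses $x_t\in K$. It then receives a subgradient $h_t$ at $x_t$ of a convex loss $f_t$, with $\|h_t\|\le1$. Other bounds on the diameter and the gradients are handled by scaling. The path length of a sequence $(u_t)$ in $K$ on an interval $I$ is
\[
P_I=\sum_{t:\ t,\,t+1\in I}\|u_{t+1}-u_t\| .
\]

In the coding setting, $A$ is an alphabet of size $k\ge2$, and $\mathcal P_A$ is the set of probability vectors on $A$. A sequential code chooses $q_t\in\mathcal P_A$ from $x_1,\dots,x_{t-1}$ and then observes $x_t\in A$. For $u\in\mathcal P_A$ let
\[
\Reg_I(u)=\sum_{t\in I}\ln\frac{u(x_t)}{q_t(x_t)} .
\]
Let $\hat u_I$ be the empirical distribution of the symbols in $I$. The gain obtained by fitting $I$ separately, instead of using $u$, is
\begin{equation}\label{gap}
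\Reg_I(\hat u_I)-\Reg_I(u)=|I|\KL(\hat u_I\|u)\ \ge\ |I|\,\big\|\sqrt{\hat u_I}-\sqrt u\big\|^2 ,
\end{equation}
where square roots are taken coordinatewise.

The Krichevsky--Trofimov (KT) predictor gives probability $(M_a+1/2)/(M+k/2)$ to the letter $a$ after $M$ symbols, of which $M_a$ were equal to $a$. On any string of length $M$, its regret against any $u$ is at most $\frac{k-1}2\ln M+c_k$, where $c_k$ depends only on $k$ \cite{KT}.

\section{Tracking at constant cost}\label{sec:res}

\subsection{Convex Lipschitz losses}

\begin{theo}\label{th:1}
Let $T\ge4$. There is a deterministic algorithm such that, for all losses, every interval $I$ and every sequence $(u_t)$ in $K$,
\[
\sum_{t\in I}\big(f_t(x_t)-f_t(u_t)\big)\le1200\sqrt{|I|\Big(\ln\frac{eT}{|I|}+P_I\Big)} .
\]
After an initialization of cost $O(d\ln T)$, every round uses one subgradient, one Euclidean projection on $K$ and $O(d)$ further operations.
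\end{theo}

For a fixed comparator the bound is $O(\sqrt{|I|\ln T})$, as in \cite{JOWW}. For $I=[1,T]$ it is $O(\sqrt{T(1+P_I)})$, which is the minimax order \cite{ZLZ}.

\subsection{Piecewise stationary sources}

\begin{theo}\label{th:2}
For every $k\ge2$ and $\varepsilon\in(0,1]$ there are constants $C_0$ and $T_0$ with the following property. For each $T\ge T_0$ there is a sequential code such that, for every sequence, every interval $I=[s,t]$ and every $u\in\mathcal P_A$,
\begin{equation}\label{main}
\Reg_I(u)\le\frac{k-1}2\ln|I|+\big(\one_{s>1}+\varepsilon\big)\ln T .
\end{equation}
For every $t\le T$, the first $t$ rounds use at most $C_0t$ operations.
\end{theo}

Sum \eqref{main} over the segments of a source with $C$ changes. On every sequence, the redundancy is at most
\[
\frac{k-1}2(C+1)\ln\frac T{C+1}+C\ln T+\varepsilon(C+1)\ln T .
\]
Thus \eqref{merhav} is attained up to a factor $1+2\varepsilon$ in time $O(T)$, without knowledge of $C$.

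\subsection{Context tree sources}

Theorem~\ref{th:2} also applies to successive sources that share most of their contexts. Only the contexts that change are charged again.

\begin{cor}
Fix a depth $h$ and an initial context of length $h$, and let $T\ge T_0$. There is a sequential code, using $O(h+1)$ amortized operations per symbol, with the following property. Consider a source on a complete context tree $\tau$ of depth at most $h$. Suppose that the distribution at each context is piecewise constant in time, with $C$ changes in total over all contexts. On every sequence, the redundancy with respect to this source is at most
\[
(|\tau|+C)\Big(\frac{k-1}2+\varepsilon\Big)\ln T+C\ln T+2|\tau|\ln2 .
\]
\end{cor}
{\bf Proof:}
Use context tree weighting \cite{WST}, with the code of Theorem~\ref{th:2} in place of the KT predictor at each node. Each symbol updates $h+1$ nodes. The weighted probability is at least $2^{-\nu}$ times the product of the probabilities assigned at the leaves of $\tau$, where $\nu\le2|\tau|$ is the number of nodes of $\tau$. Apply \eqref{main} to each segment of the subsequence seen by each leaf. \hfill$\square$

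\section{Efficient algorithms for the joint update}\label{sec:alg}

\subsection{The convex algorithm}

The algorithm builds auxiliary points $w_t$ and vectors $g_t$. It has levels $j=1,\dots,\lfloor\log_4T\rfloor$, with
\[
\eta_j=2^{-j}/50,\qquad \iota_j=(4^j/T)^2 .
\]
Level $j$ holds a weight $W_j$ and a point $\mu_j$ of the unit ball, initially $\iota_j$ and $0$. It is \emph{refreshed} at the end of the rounds $t\equiv2^{j-1}\pmod{2^j}$. So at most one level is refreshed per round.

Let $\ell_j\le2^j$ be the number of rounds since the last refresh of level $j$, or since the start. Let $S_j$ and $\Gamma_j$ be the sums of $\langle g_t,w_t\rangle$ and of $g_t$ over these rounds. The potential of level $j$ is
\[
\phi_j=W_j\Big[1+\eta_j\big(S_j-\langle\Gamma_j,\mu_j\rangle\big)+\eta_j^2\big(5S_j^2+5\|\Gamma_j\|^2-25\ell_j\big)\Big].
\]
The algorithm stores the running totals of $\langle g_t,w_t\rangle$ and $g_t$, and their values at the last refresh of each level. It also maintains three shared statistics:
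\[
\alpha=\sum_jW_j\eta_j(1+10\eta_jS_j),\quad
\xi=\sum_jW_j\eta_j(\mu_j-10\eta_j\Gamma_j),\quad
\beta=\sum_jW_j\eta_j^2 .
\]

\subsubsection*{Step 1: joint update}
Set $w_t=\xi/\alpha$ and play its projection $x_t$ on $K$. If $w_t\ne x_t$, let $e_t=(w_t-x_t)/\|w_t-x_t\|$; otherwise let $e_t=0$. Put
\[
g_t=h_t-\min\{0,\langle h_t,e_t\rangle\}\,e_t ,
\]
so that $\|g_t\|\le1$. Add $10\beta\langle g_t,w_t\rangle$ to $\alpha$, and subtract $10\beta g_t$ from $\xi$.

\subsubsection*{Step 2: separate update}
If level $j$ is due for a refresh, subtract its terms from $\alpha,\xi,\beta$. Replace $W_j$ by $\phi_j$, and $\mu_j$ by the projection of $\mu_j-\eta_j\Gamma_j$ on the unit ball. At every $2^j$-th refresh of this level, also add $\iota_j$ to $W_j$; we call this an \emph{injection}. Reset $S_j,\Gamma_j,\ell_j$ to zero, and add the new terms of the level to $\alpha,\xi,\beta$.

\subsubsection*{Validity of the algorithm}
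We regard the initial weights as injections at time $0$.

\begin{prop}\label{prop:1}
At all times $\|w_t\|\le2$, $\phi_j>0$ and $\sum_j\phi_j\le4$. Each round costs $O(d)$ operations besides the subgradient and the projection on $K$.
\end{prop}
{\bf Proof:}
The two steps keep $\alpha,\xi,\beta$ equal to the displayed sums, and each step involves a bounded number of vectors. This gives the cost.

If all earlier points have norm at most $2$, then
\begin{equation}\label{small}
\eta_j|S_j|\le\tfrac1{25},\qquad\eta_j\|\Gamma_j\|\le\tfrac1{50},\qquad\eta_j^2\ell_j\le\tfrac1{5000}.
\end{equation}
Hence $|\phi_j/W_j-1|\le0.075$, and all weights and potentials are positive. Also $1+10\eta_jS_j\ge3/5$ and $\|\mu_j-10\eta_j\Gamma_j\|\le6/5$. So the next point has norm at most $2$.

With $\alpha$ and $\xi$ taken before the update, Step 1 changes $\sum_j\phi_j$ by
\[
\alpha\langle g_t,w_t\rangle-\langle\xi,g_t\rangle+\beta\big(5\langle g_t,w_t\rangle^2+5\|g_t\|^2-25\big).
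\]
The first two terms cancel and the third is nonpositive. Step 2 changes the sum only through injections. Level $j$ receives at most $3T/4^j$ of them, so their total is at most $\sum_j3\cdot4^j/T\le4$. \hfill$\square$

\subsection{The code}\label{sec:code}

From now on, constants in $O(\cdot)$ and $o(\cdot)$ depend only on $k$ and $\varepsilon$, and $T$ is large. Put
\begin{gather*}
p=\lceil3k/\varepsilon\rceil,\quad\eta=1-1/p,\quad L=\ln T,\quad\theta=(k+4)L,\quad\rho=\lceil\sqrt L\rceil,\\
\gamma=\rho^p,\quad b=\rho^{kp},\quad\kappa=b^4\rho^4,\quad m=5kp+3,\quad n=b\kappa=\rho^{m+1}.
\end{gather*}
Level $j$ has block length $n_j=\rho^j$ for $0\le j\le m$, and $n_j=n\gamma^{j-m-1}$ for $j>m$. Only levels with $n_j\le T$ are used. A \emph{$j$-block} is an interval $((i-1)n_j,in_j]$. The $(m+1)$-blocks, which have length $n$, are called \emph{periods}.

The levels $j\le m$ are \emph{fast}. Each consists of one KT predictor, restarted at the beginning of every $j$-block, with a weight $\pi_j$. In particular, level $0$ always predicts the uniform distribution.

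The levels $j>m$ are \emph{slow}. For such a level, let
\[
N_j=3n_{j+1},\qquad G_j=\Big\{z\in\mathbb Z_{\ge0}^A:\ \sqrt{N_j}\le\|z\|\le\sqrt{N_j}+\sqrt k\Big\}.
\]
An \emph{atom} of level $j$ is a point $z\in G_j$. It always predicts $v_z$, where $v_z(a)=z_a^2/\|z\|^2$. The code stores a list of atoms with positive weights. An atom \emph{passes the sharing test} on a block $W$ if
\[
|W|\,\big\|\sqrt{v_z}-\sqrt{\hat u_W}\big\|^2\le9\theta .
\]
For a $j$-block $W$, let $G_j(W)$ be the set of points of $G_j$ that pass this test.

A letter is \emph{rare} during a period if it occurred fewer than $\kappa$ times in the previous period. Time is cut into \emph{batches}: a batch ends at round $t$ when $b$ divides $t$ or when $x_t$ is rare.

During a batch, all atoms are replaced by one \emph{joint predictor}. Its weight $\pi_*$ starts at the total weight of the atoms. Let $\E$ denote the average over their distributions $v$, with their normalized weights at the start of the batch. If the symbols of the batch are $y_1,y_2,\dots$, the joint predictor uses
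\begin{equation}\label{joint}
\bar q_i=\frac{\E[(1+\eta Z_{i-1})\,v]}{\E[1+\eta Z_{i-1}]},\qquad
\zeta_i=\frac{v(y_i)}{\bar q_i(y_i)}-1,\qquad Z_i=Z_{i-1}+\zeta_i,
\end{equation}
with $Z_0=0$. Since the coordinates of $v$ sum to one, $1+\eta Z_i$ is a linear form in $v$. Therefore $\bar q_i$ is computed from the matrix $\E[vv^\top]$ in $O(k^2)$ operations.

Initially $\pi_0=1$, the other weights are zero, and the list is empty. While the list is empty, the joint predictor is ignored. Round $t$ has three steps.

\subsubsection*{Step 1: joint update}
Add $1/T$ to $\pi_0$. Let $q_t$ be the average of the predictions of the fast levels and of the joint predictor, with weights proportional to $\pi_0,\dots,\pi_m,\pi_*$. After observing $x_t$, multiply each of these weights by $(r/q_t(x_t))^\eta$, where $r$ is the probability that the corresponding predictor gave to $x_t$.

\subsubsection*{Step 2: separate update}
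If the batch ends, multiply the weight of each atom $z$ by
\begin{equation}\label{factor}
\prod_{i\text{ in the batch}}\big(v_z(x_i)/q_i(x_i)\big)^\eta ,
\end{equation}
and drop the atoms of weight zero. If some rare letter has occurred $2\kappa$ times in the current period, delete all atoms.

\subsubsection*{Step 3: promotions and sharing tests}
Go through the levels $j\ge1$ such that $n_j$ divides $t$, in decreasing order. Halve all weights of level $j-1$, and give the removed mass to level $j$ as follows.
\begin{itemize}
\item If $j\le m$, add it to $\pi_j$.
\item If $j>m$, let $W$ be the $j$-block ending at $t$. Delete the atoms of level $j$ outside $G_j(W)$, and then spread the mass evenly over $G_j(W)$.
\end{itemize}
If a period ends at $t$, next delete every atom that fails the sharing test on this period. Finally, if the batch has ended, recompute $\pi_*$ and $\E[vv^\top]$ from the list.

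\subsubsection*{Validity of the algorithm}
Since $b$ divides $n$, the list changes only at the ends of batches. The \emph{current weight} of an atom is its stored weight multiplied by \eqref{factor}, taken over the rounds of the batch played so far.

\begin{prop}\label{prop:2}
For $T$ large, the code is well defined, and its first $t$ rounds cost $O(t)$ operations. The weights of the fast levels and the current weights of the atoms always sum to at most $2$.
\end{prop}
{\bf Proof:}
All atoms in the list passed the test on the previous period. If the letter $a$ occurred $M_a\ge\kappa$ times in that period, then $|\sqrt{nv_z(a)}-\sqrt{M_a}|\le3\sqrt\theta$ for all of them. So the values $v_z(a)$ are positive and within a factor $1+\sigma$ of each other, where
\[
\sigma=O\big(\sqrt{\theta/\kappa}\big)=O(b^{-2}L^{-1/2}).
\]
Only the last symbol of a batch can be rare. Hence Lemma~\ref{lem:joint} applies to every prefix of every batch. It shows that \eqref{joint} defines probability vectors, and that the current weights of the atoms sum to at most $\pi_*$. Also $q_t(x_t)>0$, because $\pi_0>0$.

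By Jensen's inequality, the multiplications in Step 1 do not increase $\pi_0+\dots+\pi_m+\pi_*$. Neither do Steps 2 and 3. This sum starts at $1$ and receives $1/T$ per round, so it stays at most $2$.

Step 1 and the promotions between fast levels cost $O(1)$ per round. There are $O(L)$ slow levels. By Lemma~\ref{lem:grid}, the atoms of one level lie in an explicit cube with at most $(13\sqrt{\gamma\theta})^k$ lattice points, which we use as an array. As $p\ge6$,
\[
L\,(13\sqrt{\gamma\theta})^k=O\big(\rho^{2+k(p+2)/2}\big)=O(b).
\]
The factor \eqref{factor} is obtained from the letter counts of the batch and the product of the $q_i(x_i)$. The empirical distributions of blocks are obtained from running counts. So the end of a batch costs $O(b)$ if the list is nonempty or a period ends, and $O(1)$ otherwise.

By the deletion rule of Step 2, a period contains at most $n/b+2k\kappa=O(\kappa)$ batch ends of the first kind. It therefore costs $O(b\kappa)=O(n)$. No atom exists before time $n$, so the first $t$ rounds cost $O(t)$. \hfill$\square$

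\section{Discussion}\label{sec:disc}

In both settings, adapting to changes multiplies the running time of a static learner by a constant only. The saving concerns time and not memory. The convex algorithm stores $O(d\ln T)$ numbers, which is more than in \cite{LH}, and the code stores a power of $\ln T$.

The cost in Theorem~\ref{th:1} holds in every round, whereas the cost in Theorem~\ref{th:2} is amortized. The threshold $T_0$ given by our proof is very large, so Theorem~\ref{th:2} is an asymptotic statement. We have not optimized the constants, studied rounding errors, or run experiments.

\appendix
\noindent\textbf{\Large Appendix}

\section{Technical Lemmas}\label{app:tech}

The first lemma compares the joint predictor with the atoms it replaces. It makes no assumption on the last symbol.

\begin{lem}\label{lem:joint}
For each $\eta\in(0,1)$ there is $c_\eta\in(0,1/2]$ with the following property. Let $v$ be a random element of $\mathcal P_A$ with finite support, let $\ell\le b$, and let $0\le\sigma\le c_\eta/b^2$. Assume that, on the support,
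\[
0<\max v(y_i)\le(1+\sigma)\min v(y_i)\qquad\text{for all } i<\ell .
\]
Then $\bar q_1,\dots,\bar q_\ell$ in \eqref{joint} are probability vectors, and
\[
\E\prod_{i\le\ell}v(y_i)^\eta\le\prod_{i\le\ell}\bar q_i(y_i)^\eta .
\]
\end{lem}
{\bf Proof:}
If $|Z_{i-1}|\le1/2$, then $\bar q_i$ is an average of the support points with positive coefficients. For $i<\ell$ this gives $|\zeta_i|\le\sigma$. Since $b\sigma\le1/2$, both facts hold by induction.

If $\bar q_\ell(y_\ell)=0$, both sides of the inequality vanish. Otherwise, \eqref{joint} gives
\begin{equation}\label{center}
\E[(1+\eta Z_{i-1})\zeta_i]=0\qquad(i\le\ell).
\end{equation}
Let $Z=Z_{\ell-1}$, $V=\sum_{i<\ell}\zeta_i^2$, $U=\sum_{i<\ell}|\zeta_i|$ and $F=\prod_{i<\ell}(1+\zeta_i)$. By \eqref{center}, the variable
\[
\psi=1+\eta\sum_{i<\ell}(1+\eta Z_{i-1})\zeta_i=1+\eta Z+\frac{\eta^2}2(Z^2-V)
\]
has mean one. Put $Y=(F/(1+\eta Z))^{\eta/(1-\eta)}$. The weighted arithmetic-geometric mean inequality gives
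\[
\big(F(1+\zeta_\ell)\big)^\eta\le\eta(1+\eta Z)(1+\zeta_\ell)+(1-\eta)Y .
\]
By \eqref{center} with $i=\ell$, it follows that
\[
\E\big[(F(1+\zeta_\ell))^\eta\big]\le\E\big[\eta(1+\eta Z)+(1-\eta)Y\big].
\]
It remains to show that the last integrand is at most $\psi$.

We have $U\le1/2$, $|Z|\le U$ and $V\le U^2$. Taylor's formula gives, with constants depending only on $\eta$,
\[
\ln Y=\eta Z+\frac{\eta(\eta^2Z^2-V)}{2(1-\eta)}+O(U^3).
\]
Exponentiating,
\[
Y=1+\eta Z+\frac{\eta^2Z^2}2+\frac{\eta(\eta^2Z^2-V)}{2(1-\eta)}+O(U^3),
\]
and therefore
\[
\eta(1+\eta Z)+(1-\eta)Y=\psi-\frac{\eta(1-\eta)}2V+O(U^3).
\]
Finally $U\le b\sigma$ and $U^2\le bV$, so $U^3\le c_\eta V$. For $c_\eta$ small enough, the negative term absorbs the remainder. \hfill$\square$

\begin{lem}\label{lem:grid}
Let $j>m$ and let $T$ be large.
\begin{enumerate}
\item[(i)] For every $u\in\mathcal P_A$ there is $z\in G_j$ with $N_j\KL(u\|v_z)\le2k$ and $\|\sqrt{v_z}-\sqrt u\|\le2\sqrt{k/N_j}$.
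\item[(ii)] For every $j$-block $W$, the set $G_j(W)$ is nonempty and lies within distance $6\sqrt{\gamma\theta}$ of $\sqrt{N_j\hat u_W}$. Its size is at most $H=3k^2(13\sqrt{\gamma\theta})^{k-1}$.
\end{enumerate}
\end{lem}
{\bf Proof:}
Write $N=N_j$. For (i), take $z_a=\lceil\sqrt{Nu(a)}\rceil$. Then $z\in G_j$. Both $\sqrt u$ and $\sqrt{v_z}=z/\|z\|$ are within $\sqrt{k/N}$ of $z/\sqrt N$, which gives the second bound. Since $N\ln(\|z\|^2/N)\le\|z\|^2-N$,
\[
N\KL(u\|v_z)\le\sum_{a:\,u(a)>0}Nu(a)\big(r_a^2-1-2\ln r_a\big),\qquad r_a=\frac{z_a}{\sqrt{Nu(a)}}\ge1 .
\]
For $r\ge1$ we have $r^2-1-2\ln r\le2(r-1)^2$. So each term is at most $2(z_a-\sqrt{Nu(a)})^2\le2$.

For (ii), applying (i) to $\hat u_W$ shows that $G_j(W)$ is nonempty. Every $z\in G_j(W)$ satisfies
\[
\big\|z-\sqrt{N\hat u_W}\big\|\le\sqrt k+3\sqrt{\theta N/n_j}=\sqrt k+\sqrt{27\gamma\theta}\le6\sqrt{\gamma\theta}.
\]
So each coordinate has at most $13\sqrt{\gamma\theta}$ possible values. Some coordinate of $z$ is at least $\sqrt{N/k}$. Fix its index and the other $k-1$ coordinates. Its square then lies in an interval of length $2\sqrt{Nk}+k$. Two possible values thus differ by at most $(2\sqrt{Nk}+k)/(2\sqrt{N/k})\le2k$, and there are at most $3k$ of them. \hfill$\square$

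\section{Proof of Theorem~\ref{th:1}}\label{app:1}

The cost is given by Proposition~\ref{prop:1}. The regret bound is proved in three parts.

\begin{enumerate}
\item \emph{Reduction to linear losses.}
We claim that $\langle h_t,x_t-u\rangle\le\langle g_t,w_t-u\rangle$ for all $u\in K$. If $\langle h_t,e_t\rangle\ge0$, then $g_t=h_t$ and $\langle h_t,w_t-x_t\rangle\ge0$, which gives the claim. Otherwise $g_t$ is orthogonal to $e_t$, and
\[
\langle g_t,w_t-u\rangle=\langle h_t,x_t-u\rangle-\langle h_t,e_t\rangle\langle e_t,x_t-u\rangle .
\]
Here $\langle e_t,x_t-u\rangle\ge0$, since $x_t$ is the projection of $w_t$. By convexity, it is therefore enough to bound
\[
R_I=\sum_{t\in I}\langle g_t,w_t-u_t\rangle .
\]

\item \emph{The guarantee of one level.}
Fix $j$ and drop the index. Consider the $\ell$ rounds between two refreshes, or an initial part of them. Put
\[
z=\eta(S-\langle\Gamma,\mu\rangle),\qquad E=\eta^2(S^2+\|\Gamma\|^2),\qquad X=z+5E-25\eta^2\ell ,
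\]
so that $\phi=W(1+X)$. We have $z^2\le2E$, and \eqref{small} gives $E\le1/500$ and $|X|\le1/2$. Hence
\[
X^2\le2z^2+50E^2+1250(\eta^2\ell)^2\le4.1E+\eta^2\ell/4,
\]
and
\[
\ln(\phi/W)\ge X-X^2\ge z+E/2-26\eta^2\ell .
\]
Let $\mu'$ be the projection of $\mu-\eta\Gamma$ on the unit ball. For $\|u\|\le1$,
\[
\tfrac12\|u-\mu\|^2-\tfrac12\|u-\mu'\|^2\ge\eta\langle\Gamma,\mu-u\rangle-E/2 .
\]
Adding the two inequalities gives
\begin{equation}\label{block}
\eta\big(S-\langle\Gamma,u\rangle\big)\le\ln\frac\phi W+\tfrac12\|u-\mu\|^2-\tfrac12\|u-\mu'\|^2+26\eta^2\ell .
\end{equation}

Let $I'$ be an interval that starts just after an injection at level $j$. Cut it at the refreshes of this level. Sum \eqref{block} over the pieces, taking for $u$ the comparator at the first round of each piece.

The first weight is at least $\iota_j$, each later weight is at least the preceding potential, and the last potential is at most $4$. So the logarithms sum to at most $\ln(4/\iota_j)$. The squared distances telescope to at most $2+2P_{I'}$. Restoring the true comparators inside the pieces costs at most $2^jP_{I'}$. Dividing by $\eta=2^{-j}/50$, we obtain
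\begin{equation}\label{level}
R_{I'}\le101\cdot2^j\Big(2+\ln\frac T{4^j}+P_{I'}\Big)+2^{-j}|I'| .
\end{equation}

\item \emph{Choice of the level.}
Let $Q=\ln(eT/|I|)+P_I\ge1$. We prove that $R_I\le1200\sqrt{|I|Q}$ by induction on $|I|$. If $|I|<16Q$, then $R_I\le3|I|\le12\sqrt{|I|Q}$.

Otherwise, choose the level $j\ge1$ with $|I|/(16Q)<4^j\le|I|/(4Q)$. Its injections are at most $4^j$ rounds apart. So $I$ consists of an initial part $I''$, possibly empty, of length at most $|I|/4$, followed by an interval $I'$ to which \eqref{level} applies. We have
\[
2+\ln(T/4^j)+P_I\le Q+1+\ln16+\ln Q\le5Q .
\]
Since $2^j\le\frac12\sqrt{|I|/Q}$ and $2^{-j}\le4\sqrt{Q/|I|}$, this gives $R_{I'}\le257\sqrt{|I|Q}$.

The function $x\mapsto x(\ln(eT/x)+P_I)$ increases on $(0,T]$. The induction hypothesis thus gives
\[
R_{I''}\le1200\sqrt{\tfrac14|I|(Q+\ln4)}\le936\sqrt{|I|Q}.
\]
As $257+936\le1200$, the induction is complete. \hfill$\square$
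\end{enumerate}

\section{Proof of Theorem~\ref{th:2}}\label{app:2}

The cost is given by Proposition~\ref{prop:2}. Write $B_I$ for the right side of \eqref{main}, and note that $B_I\le\frac{k+3}2L$. Suppose that \eqref{main} fails for some sequence. Among the pairs with $\Reg_I(u)>B_I$, choose $I=[s,t]$ and $u$ with $|I|$ minimal. We reach a contradiction in four parts.

\begin{enumerate}
\item \emph{All proper subintervals of $I$ share $u$.}
By minimality, \eqref{main} holds on every proper subinterval, for every comparator. For $s\le i<t$,
\[
\Reg_{[s,i]}(u)=\Reg_I(u)-\Reg_{[i+1,t]}(u)>B_I-B_{[i+1,t]}\ge-L .
\]
The lower bound $-L$ also holds for $i=t$. Let $W=[i',i]$ be a proper subinterval of $I$. Then
\[
\Reg_W(u)=\Reg_{[s,i]}(u)-\Reg_{[s,i'-1]}(u)\ge-L-\tfrac{k+3}2L,
\]
while $\Reg_W(\hat u_W)\le\frac{k+3}2L$. By \eqref{gap},
\begin{equation}\label{share}
|W|\,\big\|\sqrt{\hat u_W}-\sqrt u\big\|^2\le\theta .
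\end{equation}

\item \emph{A path through the levels.}
Let $\tau_0=s-1$. For $j\ge1$, let $\tau_j$ be the smallest multiple of $n_j$ that is at least $s-1+n_j$. Thus $\tau_j<s-1+2n_j$. Let $J$ be the largest $j$ with $\tau_j+n_j\le t$. The intervals
\[
I_j=(\tau_j,\tau_{j+1}]\quad(j<J),\qquad I_J=(\tau_J,t]
\]
partition $I$. Since $n_{j+1}\ge3n_j$ and $t<\tau_{J+1}+n_{J+1}$,
\[
n_j\le|I_j|\le3n_{j+1}.
\]
Moreover $n_J\le|I|$, so that
\begin{equation}\label{levels}
J-m\le1+\frac{\ln|I|}{\ln\gamma}=o(L).
\end{equation}

On $I_j$, the path follows level $j$ if this level is fast. If it is slow, the path follows the atom $z_j$ given by Lemma~\ref{lem:grid}(i) for $\hat u_{I_j}$. Let $r_i$ be the probability that the path gives to $x_i$.

For a fast level, $I_j$ starts at the beginning of a $j$-block and meets at most $3\rho$ such blocks. On each of them, the KT predictor loses at most $\frac{k-1}2\ln n+c_k=O(\ln L)$ against $u$. For a slow level, the atom loses at most $|I_j|\KL(\hat u_{I_j}\|v_{z_j})\le2k$ on $I_j$. With \eqref{levels}, this gives
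\begin{equation}\label{path}
\sum_{i\in I}\ln\frac{u(x_i)}{r_i}\le O(\rho\ln L)+2k(J+1)=o(L).
\end{equation}

\item \emph{The atoms of the path are never deleted while in use.}
Let $m<j\le J$. The interval $I_j$ is a proper subinterval of $I$. By Lemma~\ref{lem:grid}(i) and \eqref{share},
\[
\big\|\sqrt{v_{z_j}}-\sqrt u\big\|\le2\sqrt{k/N_j}+\sqrt{\theta/n_j}\le2\sqrt{\theta/n_j}.
\]
Consider a test applied to level $j$ at a time $\tau$ with $\tau_j\le\tau<t$. It uses a block $W$ of length $n$ or $n_j$ ending at $\tau$. Since $\tau_j-n_j\ge s-1$, this block is a proper subinterval of $I$. Then \eqref{share} gives
\[
\big\|\sqrt{v_{z_j}}-\sqrt{\hat u_W}\big\|\le3\sqrt{\theta/|W|},
\]
so the test is passed. In particular, $z_j$ receives its share of the mass promoted at time $\tau_j$. Its weight does not vanish on $I_j$, because $\KL(\hat u_{I_j}\|v_{z_j})$ is finite.

It remains to exclude the deletion rule of Step 2 at a round $i\in I_j$. The previous period and the part of the current period up to $i$ are both proper subintervals of $I$. Let $a$ be a rare letter. Applying \eqref{share} to the previous period gives $\sqrt{nu(a)}\le\sqrt\kappa+\sqrt\theta$. Applying it to the current part shows that $a$ has occurred there at most $(\sqrt\kappa+2\sqrt\theta)^2$ times. This is less than $2\kappa$ for $T$ large.

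\item \emph{The weight of the path.}
When the prediction of round $s$ is made, $\pi_0\ge1/T$, and $\pi_0\ge1$ if $s=1$. At each round $i$, the weight of the fast level or the current weight of the atom followed by the path is multiplied by $(r_i/q_i(x_i))^\eta$.

The interval $I_j$ contains at most three multiples of $n_{j+1}$. At each of them the path keeps half of its weight, whether it stays or is promoted. Because promotions are made in decreasing order of levels, weight that has just arrived is not halved again in the same round. Entering a slow level costs a further factor of at most $H$, by Lemma~\ref{lem:grid}(ii). Weight arriving from elsewhere can only help.

We apply Proposition~\ref{prop:2} after Step 1 of round $t$ and take logarithms:
\[
\eta\sum_{i\in I}\ln\frac{r_i}{q_i(x_i)}\le\ln2+\one_{s>1}L+(J+1)\ln8+(J-m)_+\ln H .
\]
Now $\ln H=\frac{k-1}2(\ln\gamma+\ln L)+O(1)$ and $\ln\gamma\ge\frac p2\ln L$. By \eqref{levels},
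\[
(J-m)_+\ln H\le\frac{k-1}2\ln|I|+\frac{k-1}pL+o(L).
\]
Divide by $\eta=(p-1)/p$ and add \eqref{path}. Since $\frac{k-1}2\ln|I|+\one_{s>1}L\le\frac{k+1}2L$, we get
\[
\Reg_I(u)\le\frac{k-1}2\ln|I|+\one_{s>1}L+\frac{3k-1}{2(p-1)}L+o(L).
\]
The term $o(L)$ is uniform in the sequence, in $I$ and in $u$. Also $(3k-1)/(2(p-1))<3k/p\le\varepsilon$. For $T$ large we therefore have $\Reg_I(u)\le B_I$, which contradicts the choice of $I$ and $u$. \hfill$\square$
\end{enumerate}

\end{document}
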